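\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Translation symmetry and the quantum toroidal algebra]
{Translation symmetry and the quantum toroidal algebra of type $A_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the quantum toroidal algebra of type $A_1$ of
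Chen, Jing, Kong and Tan has a triangular decomposition and a deformed Drinfeld
coproduct. Both theorems follow from one observation: modulo the relations of
lower degree, the Serre elements are fixed by a translation automorphism.
We also recover the antipode and the vertex representation.
\end{abstract}
\maketitle

\section{Introduction}

The toroidal Lie algebra of a complex simple Lie algebra was presented in terms of
currents by Moody, Rao and Yokonuma \cite{MRY}, and quantized by Ginzburg, Kapranov
and Vasserot \cite{GKV}. In type $A_1$ the quantization involves a choice, since the
quadratic relation between the currents $x_0^\pm(z)$ and $x_1^\pm(w)$ can be imposed
with or without an extra factor $z-w$. With this factor one gets the algebra of Jing
\cite{J} and Nakajima \cite{Na}, which has the expected classical limit. Without it one
gets an algebra whose triangular decomposition was proved by Hernandez \cite{H1}.
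Chen, Jing, Kong and Tan \cite{CJKT1} found an algebra $\U$ between the two.
Their main results, Theorems 3.1 and 4.1 of \cite{CJKT1}, say that $\U$ has a triangular
decomposition and a deformed Drinfeld coproduct $\Delta_u$.

In both theorems the difficulty lies in the quartic Serre relation. In \cite{CJKT1} its
commutators and its coproduct are expanded, and the resulting terms are cancelled by
means of the polynomial decompositions of \cite{H1} and a further table of polynomial
identities. For quantum affinizations without the factor $z-w$ there are other methods.
The coproduct was treated in \cite{DI,E,Gr} under restrictions on the Cartan matrix, and
by Damiani \cite{Da2} in general, through exponentials of locally nilpotent derivations.
In \cite{CJKT2} an operator product calculation turns the Serre relation into the
vanishing of a normally ordered product on restricted modules, and in \cite{Ne} it is
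interpreted through shuffle algebras.

The aim of this paper is to prove the two theorems without expanding the coproduct of the
Serre relation and without any such polynomial identity. For $i\ne j$ put
\[
 s_m=\sum_{r=0}^3(-1)^r\binom3r_q(x_{i,0}^+)^{3-r}\,x_{j,m}^+\,(x_{i,0}^+)^r,
\]
and let $T$ be the automorphism that shifts the modes of $x_i^+$ by $1$ and those of
$x_j^+$ by $-3$. A few lines of $q$-commutators show that, before the Serre relation is
imposed,
\begin{equation}\label{eq:key}
 T(s_m)=s_m .
\end{equation}
Each mixed component $C$ of $\Delta_u(s_m)$ is then a Laurent series in $u$ satisfying
$C=u^d(T\ot T)C$ with $d\neq0$, and so it is zero. Likewise $T$ carries every commutator
$[s_m,x_{k,n}^-]$ to one of four elementary ones.

Several ingredients are borrowed. The order in which the relations are imposed and the
treatment of (Q6)--(Q8) follow \cite{H1,CJKT1}, and the check of the coproduct on
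(Q1)--(Q5) is that of \cite{DI,H2}. The reduction of Serre relations to equal modes
(Lemma \ref{lem:polar}) appears in \cite{Na}, where it is attributed to Grojnowski, and in
\cite[\S9]{Da1}. Translation automorphisms are used in \cite{Da1}, and their
compatibility with the Drinfeld coproduct in \cite{Da2}. Shifting modes by means of the
quadratic relations is a familiar device \cite{Da1,LW}. Without the factor $z-w$, the
descriptions of the Serre relation in \cite{CJKT2,Ne} contain an invariance like
\eqref{eq:key} implicitly. What appears to be new is to prove \eqref{eq:key} directly and
to derive both theorems from it. (We have not been able to consult the full text of
\cite{Da2}.)

In Section 2 we recall the definition of $\U$ and prove \eqref{eq:key}. In Section 3 we
prove the triangular decomposition (Theorem \ref{thm:tri}). In Section 4 we construct the
coproduct (Theorem \ref{thm:cop}) and deduce an antipode (Theorem \ref{thm:anti}).
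Section 5 treats the vertex representation.

Throughout, $q=\exp(\hbar)\in\C[[\hbar]]$, $[t]_q=(q^t-q^{-t})/(q-q^{-1})$, and
$\binom nr_q$ is the corresponding binomial coefficient. Presentations, tensor products
and Laurent series are understood $\hbar$-adically, that is, as inverse limits of the
corresponding objects over $R_N=\C[[\hbar]]/(\hbar^N)$. Thus in Sections 2--4 we may argue
over $R_N$, where no closures are needed. We return to $\C[[\hbar]]$ only to cancel
$q-q^{-1}$, and only in algebras that Lemma \ref{lem:free} shows to be topologically free.

\section{The algebra $\U$ and its translations}

In this section we recall the definition of $\U$ and prove the invariance of the Serre
elements.

The letters $i,j,k,l$ used as labels of nodes range over $\{0,1\}$, and always $i\ne j$.
Let $a_{kk}=2$ and $a_{ij}=-2$. Set $\delta(z)=\sum_{n\in\Z}z^n$ and
$g_{kl}(z)=(q^{a_{kl}}-z)/(1-q^{a_{kl}}z)$, expanded at $z=0$. From generators $c$,
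$h_{k,n}$, $x^\pm_{k,n}$ $(n\in\Z)$ form the series
\begin{gather*}
 x_k^\pm(z)=\sum_{n\in\Z}x^\pm_{k,n}z^{-n},\qquad
 \phi_k^\pm(z)=q^{\pm h_{k,0}}\exp\Big(\pm(q-q^{-1})\sum_{\pm n>0}h_{k,n}z^{-n}\Big),\\
 \Phi_k^\pm(z)=\phi_k^\pm(zq^{\mp c/2}),\\
 y_{kl}^\pm(z,w)=(z-q^{\pm a_{kl}}w)x_k^\pm(z)x_l^\pm(w)
   -(q^{\pm a_{kl}}z-w)x_l^\pm(w)x_k^\pm(z),\\
 J_{ij}^\pm=\sum_{\sigma\in\mathfrak S_3}\sum_{r=0}^3(-1)^r\binom3r_q
   x_i^\pm(z_{\sigma(1)})\cdots x_i^\pm(z_{\sigma(r)})\,x_j^\pm(w)\,
   x_i^\pm(z_{\sigma(r+1)})\cdots x_i^\pm(z_{\sigma(3)}).
\end{gather*}
Note that $y_{kl}^\pm(z,w)=y_{lk}^\pm(w,z)$.

\begin{de}[\cite{CJKT1}]
The $\C[[\hbar]]$-algebra $\U$ is topologically generated by $c$, $h_{k,n}$, $x_{k,n}^\pm$,
with the relations
\begin{align*}
 &\text{(Q1)}\quad c\text{ is central},\qquad[\phi_k^\pm(z),\phi_l^\pm(w)]=0,\\
 &\text{(Q2)}\quad \phi_k^+(z)\phi_l^-(w)
    =\phi_l^-(w)\phi_k^+(z)\,g_{kl}(q^cw/z)^{-1}g_{kl}(q^{-c}w/z),\\
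 &\text{(Q3)}\quad \phi_k^+(z)x_l^\pm(w)
    =x_l^\pm(w)\phi_k^+(z)\,g_{kl}(q^{\mp c/2}w/z)^{\pm1},\\
 &\text{(Q4)}\quad \phi_k^-(z)x_l^\pm(w)
    =x_l^\pm(w)\phi_k^-(z)\,g_{kl}(q^{\mp c/2}z/w)^{\mp1},\\
 &\text{(Q5)}\quad [x_k^+(z),x_l^-(w)]=\frac{\delta_{kl}}{q-q^{-1}}
    \big(\Phi_k^+(z)\delta(q^cw/z)-\Phi_k^-(z)\delta(q^{-c}w/z)\big),\\
 &\text{(Q6)}\quad y_{kk}^\pm(z,w)=0,\\
 &\text{(Q7)}\quad (z-w)\,y_{ij}^\pm(z,w)=0,\\
 &\text{(Q8)}\quad [x_i^\pm(z_1),y_{ij}^\pm(z_2,w)]=0,\\
 &\text{(Q9)}\quad J_{ij}^\pm=0.
\end{align*}
We write $\wt\U$, $\wh\U$ and $\bar\U$ for the algebras defined by (Q1)--(Q5),
(Q1)--(Q7) and (Q1)--(Q8), respectively.
\end{de}

As usual, and as the classical limit in \cite{CJKT1} requires, the division in (Q5) is
carried out coefficientwise, and (Q1)--(Q4) are read as relations on the $h_{k,n}$.
Explicitly, with $\kappa_{kl}(n)=[na_{kl}]_q/n$ and $\kappa_{kl}(0)=a_{kl}$, they say that
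$c$ is central and
\begin{align}
 [h_{k,n},h_{l,m}]&=\delta_{n+m,0}\,\kappa_{kl}(n)[nc]_q,\label{eq:hh}\\
 [h_{k,n},x_l^\pm(w)]&=\pm\kappa_{kl}(n)\,q^{\mp|n|c/2}w^n\,x_l^\pm(w).\label{eq:hx}
\end{align}
Each $\kappa_{kl}(n)$ is invertible, and $\kappa_{k0}(n)=-\kappa_{k1}(n)$.

All four algebras are graded by \emph{weight}, where $x^\pm_{k,n}$ has weight
$\pm\alpha_k\in Q=\Z\alpha_0\oplus\Z\alpha_1$, and by \emph{degree}, where $x^\pm_{k,n}$
and $h_{k,n}$ have degree $n$. They carry the $\C$-linear anti-involution
\[
 \omega:\quad x^\pm_{k,n}\mapsto x^\mp_{k,-n},\quad h_{k,n}\mapsto h_{k,-n},\quad
 c\mapsto c,\quad\hbar\mapsto-\hbar ,
\]
which exchanges the two signs in (Q6)--(Q9).

Given $i\neq j$, put $\lambda_i=1$ and $\lambda_j=-3$, and define
\[
 T(x^\pm_{k,n})=x^\pm_{k,n\pm\lambda_k},\qquad
 T(h_{k,n})=h_{k,n}+\delta_{n,0}\lambda_kc,\qquad T(c)=c .
\]
Then $T$ multiplies $x_k^\pm(z)$ by $z^{\pm\lambda_k}$ and $\phi_k^\pm(z)$ by
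$q^{\pm\lambda_kc}$. It therefore multiplies each defining relation by an invertible
factor; in (Q5), use that $z/w=q^{\pm c}$ on $\delta(q^{\pm c}w/z)$. So $T$ is an
automorphism of each of the four algebras.

Write $E=x^+_{i,0}$, $E'=x^+_{i,1}$, $X_m=x^+_{j,m}$, and for $a\in\Z$ define operators
\[
 D_a\xi=E\xi-q^a\xi E,\qquad D'_a\xi=E'\xi-q^a\xi E'.
\]
The $D_a$ commute with one another, and the element $s_m$ of the introduction is
\[
 s_m=D_2D_0D_{-2}X_m .
\]

\begin{prop}\label{prop:key}
In $\bar\U$ we have $T(s_m)=s_m$ for all $m\in\Z$.
\end{prop}

\begin{proof}
The coefficient of $z^{-n}w^{-n}$ in (Q6) gives
\begin{equation}\label{eq:qcomm}
 x^+_{i,n+1}x^+_{i,n}=q^2x^+_{i,n}x^+_{i,n+1}.
\end{equation}
In particular $E'E=q^2EE'$, and comparing the four terms on each side gives
\begin{equation}\label{eq:exch}
 D'_aD_b=q^2D_{b-2}D'_{a-2}.
\end{equation}
The coefficient of $z^0w^{-m}$ in $y_{ij}^+(z,w)$ is $D'_{-2}X_m-q^{-2}D_2X_{m+1}$.
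By (Q8),
\begin{equation}\label{eq:Y}
 D_0\text{ and }D'_0\text{ annihilate }\ D'_{-2}X_m-q^{-2}D_2X_{m+1}.
\end{equation}
From \eqref{eq:exch} and \eqref{eq:Y} we get
\begin{equation}\label{eq:step}
 D_0'D_2X_m=q^2D_0D'_{-2}X_m=D_0D_2X_{m+1}.
\end{equation}
Applying \eqref{eq:Y}, \eqref{eq:step}, \eqref{eq:exch} and \eqref{eq:step} in turn,
\begin{align*}
 T(s_m)=D'_2D'_0D'_{-2}X_{m-3}&=q^{-2}D'_2D'_0D_2X_{m-2}=q^{-2}D'_2D_0D_2X_{m-1}\\
 &=D_{-2}D'_0D_2X_{m-1}=D_{-2}D_0D_2X_m=s_m.\qedhere
\end{align*}
\end{proof}

The next lemma shows that the $s_m$ control the whole Serre relation.

\begin{lem}\label{lem:polar}
Let $M$ be a closed $\C[[\hbar]][c]$-submodule of $\bar\U$ that is stable under all
$\ad h_{i,n}$ and contains all $s_m$. Then $M$ contains every coefficient of $J_{ij}^+$.
\end{lem}

\begin{proof}
For a symmetric Laurent polynomial $f(z_1,z_2,z_3)$, let $s(f,m)$ be the constant term of
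$fw^mJ^+_{ij}$. Since $J_{ij}^+$ is symmetric in $z_1,z_2,z_3$, each of its coefficients has
this form. We have $s(1,m)=-6s_m$. With $p_n=z_1^n+z_2^n+z_3^n$, relation \eqref{eq:hx}
gives
\[
 [h_{i,n},s(f,m)]=\kappa_{ii}(n)q^{-|n|c/2}\big(s(p_nf,m)-s(f,m+n)\big).
\]
So if $M$ contains $s(f,m)$ for all $m$, it contains $s(p_nf,m)$ for all $m$. The power sums
$p_n$ $(n\in\Z)$ generate the algebra of symmetric Laurent polynomials, and the lemma
follows.
\end{proof}

\section{Triangular decomposition}

Let $\U^\pm$ be the closed subalgebra of $\U$ generated by the $x^\pm_{k,n}$, and $\CH$ the
one generated by $c$ and the $h_{k,n}$. In this section we prove:

\begin{thm}[{\cite[Theorem 3.1]{CJKT1}}]\label{thm:tri}
Multiplication $\U^-\wh\ot\CH\wh\ot\U^+\to\U$ is an isomorphism of $\C[[\hbar]]$-modules.
The relations (Q6)--(Q9) with the sign $\pm$ are defining relations for $\U^\pm$, and
(Q1)--(Q2) are defining relations for $\CH$.
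\end{thm}

We impose the relations in stages, beginning with a standard fact.

\begin{lem}\label{lem:free}
The analogous statement holds for $\wt\U$, with $\wt\U^\pm$ topologically free algebras on
the $x^\pm_{k,n}$. The module $\wt\U$ is topologically free.
\end{lem}

\begin{proof}
Over $R_N[c]$, read \eqref{eq:hh}, \eqref{eq:hx} and (Q5) as rules that move the $x^-$ to
the left, move the $x^+$ to the right, and put the $h$'s in a fixed order. They decrease
words, if we compare words by the number of $x$'s, then by the number of $h$'s, and then
lexicographically among rearrangements. By Bergman's diamond lemma \cite{B}, the reduced
words form a basis provided that the overlaps $hhh$, $x^+hh$, $hhx^-$ and $x^+hx^-$
resolve, which means that the Jacobi identity holds on them.

The first three cases are clear, because $[h,h]$ is central and the $h$'s act on the $x$'s
by commuting shifts. In particular, the algebra defined by (Q1)--(Q2) is topologically
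free. The last case asks that in this algebra $\ad h_{k,n}$ multiply the right side of
(Q5), for the pair $x_l^+(z),x_l^-(w)$, by
\[
 \kappa_{kl}(n)\big(q^{-|n|c/2}z^n-q^{|n|c/2}w^n\big).
\]
By $\omega$ we may assume $n\ge0$. This factor is then $0$ at $z=q^cw$, and it is
$\kappa_{kl}(n)(q^{-nc/2}-q^{3nc/2})z^n$ at $w=q^cz$. Both values are as required, since
\eqref{eq:hh} gives $[h_{k,n},\Phi_l^+(z)]=0$ and
\begin{equation}\label{eq:hPhi}
 [h_{k,n},\Phi_l^-(z)]=\kappa_{kl}(n)(q^{-nc/2}-q^{3nc/2})z^n\,\Phi_l^-(z)
 \qquad(n\ge0).\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{lem:low}
\textup{(1)} In $\wt\U$, each $y^+_{kl}(z,w)$ commutes with all the generators $x^-$.

\textup{(2)} In $\wh\U$, the series $y^+_{ij}(z,w)$ commutes with all $h_{k,n}$, and
$[x_i^+(z_1),y^+_{ij}(z_2,w)]$ commutes with all the generators $x^-$.
\end{lem}

\begin{proof}
Clearing denominators in (Q3) and (Q4) gives
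\begin{equation}\label{eq:Phix}
 (z-q^{a_{kl}}w)\Phi_k^\pm(z)x_l^+(w)=(q^{a_{kl}}z-w)x_l^+(w)\Phi_k^\pm(z).
\end{equation}
Thus $y_{kl}^+$ becomes zero when either one of its currents $x^+$ is replaced by the
corresponding $\Phi^\pm$. By (Q5) and the Leibniz rule, $q-q^{-1}$ annihilates the
commutators in (1), and so they vanish by Lemma \ref{lem:free}.

By \eqref{eq:hx}, $\ad h_{k,n}$ multiplies $y_{ij}^+(z,w)$ by
$\kappa_{ki}(n)q^{-|n|c/2}(z^n-w^n)$, and the product is zero by (Q7). Together with (1) and
(Q5), this gives
$[[x_i^+(z_1),y_{ij}^+],x^-_{k,n}]=[[x_i^+(z_1),x^-_{k,n}],y_{ij}^+]=0$.
\end{proof}

\begin{lem}\label{lem:serre}
In $\bar\U$, the series $J^+_{ij}$ commutes with all $x^-_{k,n}$.
\end{lem}

\begin{proof}
By \eqref{eq:hx}, the centralizer of the set of all $x^-_{k,n}$ is stable under the
operators $\ad h_{i,n}$. So by Lemma \ref{lem:polar} it suffices to show that
$[s_m,x^-_{k,n}]=0$. Proposition \ref{prop:key} gives
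\[
 T[s_m,x^-_{k,n}]=[s_m,x^-_{k,n-\lambda_k}],
\]
so only $n$ modulo $\lambda_k$ matters. This leaves the case $k=i$, $n=0$ and the three
cases $k=j$, $m+n\in\{0,1,-1\}$.

The first is the familiar $U_q(\mathfrak{sl}_2)$ computation (cf.\ \cite[Ch.~4]{Ja}).
Let $F=x^-_{i,0}$ and $h=h_{i,0}$, so that $[E,F]=[h]_q$. Put $v_0=X_m$ and
$v_{r+1}=D_{2r-2}v_r$. Then $[v_0,F]=0$ and $hv_r=v_r(h+2r-2)$. Since
$[h+a]_q-q^a[h]_q=[a]_qq^{-h}$, we have
\[
 [v_{r+1},F]=[2r-2]_q\,v_rq^{-h}+D_{2r-2}[v_r,F].
\]
For $r\ge1$ we also have $D_{2r-2}(v_{r-1}q^{-h})=v_rq^{-h}$. Hence
\[
 [s_m,F]=[v_3,F]=\big([-2]_q+[0]_q+[2]_q\big)v_2q^{-h}=0 .
\]

In the other cases $x^-_{j,n}$ commutes with $E$, so
$[s_m,x^-_{j,n}]=D_2D_0D_{-2}[X_m,x^-_{j,n}]$. Let $K=q^{h_{j,0}}$; then $KE=q^{-2}EK$, that
is, $D_{\pm2}K^{\pm1}=0$. If $m+n=0$, then
\[
 (q-q^{-1})[X_m,x^-_{j,n}]=q^{mc}K-q^{-mc}K^{-1},
\]
so $D_2D_{-2}$ annihilates $[X_m,x^-_{j,n}]$ already in the topologically free algebra
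$\wt\U$. If $m+n=\pm1$, then $[X_m,x^-_{j,n}]$ is a central multiple of
$K^{\pm1}h_{j,\pm1}$. The element
\[
 D_{\pm2}(K^{\pm1}h_{j,\pm1})=q^{\pm2}K^{\pm1}[E,h_{j,\pm1}]
\]
is a central multiple of $K^{\pm1}x^+_{i,\pm1}$. By \eqref{eq:qcomm} the latter commutes
with $E$, so $D_0$ annihilates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
We pass along $\wt\U\to\wh\U\to\bar\U\to\U$, starting from Lemma \ref{lem:free}.
Suppose that $\B=\B^-\ot\CH\ot\B^+$ is one of the first three algebras, where $\CH$ is
presented by (Q1)--(Q2), and $\B^\pm$ by those of (Q6)--(Q9) with the sign $\pm$ imposed so
far. Let $P^\pm$ be the span of the coefficients of the next relations, and $I^\pm$ the
ideal of $\B^\pm$ that it generates.

By \eqref{eq:hx} we have $[h_{k,n},P^+]\subset R_N[c]P^+$, and by Lemmas \ref{lem:low} and
\ref{lem:serre} we have $[P^+,x^-_{k,n}]=0$. Since $[\B^+,x^-_{k,n}]\subset\CH\B^+$, it
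follows that $I^+\CH\subset\CH I^+$ and $[I^+,x^-_{k,n}]\subset\CH I^+$. Hence the left ideal
$\B I^+=\B^-\CH I^+$ is two-sided. Applying $\omega$, so is $I^-\CH\B^+$. The next algebra
is the quotient of $\B$ by the sum of these two ideals, which is
\[
 (\B^-/I^-)\ot\CH\ot(\B^+/I^+).
\]
Each factor contains $R_N\cdot1$ as a direct summand, so each embeds in the product.
This completes the inductive step. The theorem follows on taking the limit over $N$.
\end{proof}

\section{Coproduct and antipode}

Let $u,v$ be formal variables, and let $c_1,c_2,\dots$ denote $c$ in the successive tensor
factors. For a variable $z$ we abbreviate
\[
 z'=zq^{c_1}u^{-1}.
\]

\begin{thm}[{\cite[Theorem 4.1]{CJKT1}}]\label{thm:cop}
There is a unique algebra homomorphism $\Delta_u:\U\to(\U\wh\ot\U)((u))$ such that
$\Delta_u(c)=c_1+c_2$ and
\begin{align*}
 \Delta_u\phi_k^\pm(z)&=\phi_k^\pm(zq^{\pm c_2/2})\ot\phi_k^\pm(zu^{-1}q^{\mp c_1/2}),\\
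 \Delta_ux_k^+(z)&=x_k^+(z)\ot1+\Phi_k^-(z)\ot x_k^+(z'),\\
 \Delta_ux_k^-(z)&=1\ot x_k^-(zu^{-1})+x_k^-(zq^{c_2})\ot\Phi_k^+(zu^{-1}q^{c_2}).
\end{align*}
It satisfies
\begin{gather*}
 (\Id\ot\Delta_v)\Delta_u=(\Delta_u\ot\Id)\Delta_{uv},\\
 (\Id\ot\epsilon)\Delta_u=\Id,\qquad(\epsilon\ot\Id)\Delta_u=\Id_u .
\end{gather*}
Here the character $\epsilon$ sends every generator to $0$, and $\Id_u$ multiplies elements
of degree $n$ by $u^n$.
\end{thm}

As with (Q1)--(Q4), the formula for $\phi_k^\pm$ is read on the generators:
\[
 \Delta_u(h_{k,n})=h_{k,n}\ot q^{-|n|c/2}+u^nq^{|n|c/2}\ot h_{k,n}.
\]

To set $u=1$ we need a completion. For a $\Z$-graded $R_N$-algebra $\B$, let
\[
 \B^\circ=\bigoplus_{d\in\Z}\ \varprojlim_{p}\ \Big(\B_d\Big/\sum_{n\ge p}\B_{d-n}\B_n\Big)
\]
be its degreewise completion, to which multiplication extends by continuity. Over
$\C[[\hbar]]$ we take the limit over $N$. The coefficient of $u^n$ in $\Delta_u(\xi)$ has its
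second factor in degree $n$, so $\Delta_1:\U\to(\U\ot\U)^\circ$ is defined. The maps
$\Delta_1$ and $\epsilon$ are degree-preserving homomorphisms, hence continuous. By Theorem
\ref{thm:cop} they make $\U^\circ$ a topological bialgebra. Let $\mu$ denote multiplication.

\begin{thm}\label{thm:anti}
There is an anti-homomorphism $S:\U\to\U^\circ$ with
$\mu(S\ot\Id)\Delta_1=\epsilon=\mu(\Id\ot S)\Delta_1$. It is given by $S(c)=-c$,
$S(h_{k,n})=-h_{k,n}$ and
\begin{align*}
 S(x_k^+(z))&=-\phi_k^-(zq^{-c/2})^{-1}x_k^+(zq^{-c}),\\
 S(x_k^-(z))&=-x_k^-(zq^{-c})\,\phi_k^+(zq^{-c/2})^{-1}.
\end{align*}
\end{thm}

We now prove the two theorems. If $\xi$ is a word of degree $d$ in the generators, then
\[
 \Delta_u(\omega\xi)=u^{-d}\,\mathrm{flip}\circ(\omega\ot\omega)\,\Delta_u(\xi),
\]
as one sees on the generators. So in \eqref{eq:hx} and (Q6)--(Q9) only the sign $+$ has to
be checked. The first lemma is the routine part.

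\begin{lem}\label{lem:coplow}
The formulas of Theorem \ref{thm:cop} define a homomorphism
$\Delta_u:\bar\U\to(\bar\U\wh\ot\bar\U)((u))$.
\end{lem}

\begin{proof}
We begin with $\wt\U$. Relation \eqref{eq:hh} is preserved because
$[nc_1]_qq^{-nc_2}+q^{nc_1}[nc_2]_q=[n(c_1+c_2)]_q$. For \eqref{eq:hx}, the operator
$\ad\Delta_u(h_{k,n})$ multiplies each summand of $\Delta_ux_l^+(w)$ by
$\kappa_{kl}(n)q^{-|n|(c_1+c_2)/2}w^n$. This is immediate from \eqref{eq:hx}, except for the
second summand when $n>0$, where one adds the contribution of \eqref{eq:hPhi}.

For (Q5), note that the second summands of $\Delta_ux_k^+(z)$ and $\Delta_ux_l^-(w)$
commute. Indeed, by (Q3) and (Q4), moving $\Phi_k^-(z)$ past $x_l^-(wq^{c_2})$ and moving
$\Phi_l^+(wu^{-1}q^{c_2})$ past $x_k^+(z')$ produce the same factor
$g_{kl}(q^{c_1-c_2}z/w)$. So $[\Delta_ux_k^+(z),\Delta_ux_l^-(w)]$ equals
\[
 [x_k^+(z),x_l^-(wq^{c_2})]\ot\Phi_l^+(wu^{-1}q^{c_2})
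 +\Phi_k^-(z)\ot[x_k^+(z'),x_l^-(wu^{-1})].
\]
Multiply by $q-q^{-1}$, as Lemma \ref{lem:free} permits, and apply (Q5) with $k=l$. The two
terms $\Phi^-\ot\Phi^+$ both carry $\delta(q^{c_2-c_1}w/z)$ and cancel. The other two are
\[
 \Delta_u\Phi_k^+(z)\,\delta(q^{c_1+c_2}w/z)-\Delta_u\Phi_k^-(z)\,\delta(q^{-c_1-c_2}w/z),
\]
since $\Delta_u\Phi_k^+(z)=\Phi_k^+(z)\ot\Phi_k^+(zu^{-1}q^{-c_1})$ and
$\Delta_u\Phi_k^-(z)=\Phi_k^-(z)\ot\Phi_k^-(z')$. Thus $\Delta_u$ is defined on $\wt\U$.

By \eqref{eq:Phix} the mixed terms of $\Delta_uy^+_{kl}$ vanish, which leaves
\begin{equation}\label{eq:Dy}
 \Delta_uy^+_{kl}(z,w)=y^+_{kl}(z,w)\ot1
   +uq^{-c_1}\Phi_k^-(z)\Phi_l^-(w)\ot y^+_{kl}(z',w').
\end{equation}
Hence (Q6) and (Q7) are preserved. For $(k,l)=(i,j)$, relation (Q7) allows us to replace
$\Phi_i^-(z)\Phi_j^-(w)$ in \eqref{eq:Dy} by $\Phi_i^-(w)\Phi_j^-(w)$. The latter is central,
because every $h_{0,n}+h_{1,n}$ is. In $\bar\U$ the series $y_{ij}^+$ commutes with $x_i^+$
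by (Q8), and with $\Phi_i^-$ by Lemma \ref{lem:low}(2). So $\Delta_uy^+_{ij}$ commutes with
$\Delta_ux_i^+$ factor by factor, and (Q8) is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cop}]
We work over $R_N$. In $(\bar\U\ot\bar\U)((u))$ write
\[
 \Delta_u(s_m)=\sum_{0\le p\le3,\ 0\le r\le1}C_{p,r},
\]
where the second tensor factor of $C_{p,r}$ has weight $p\alpha_i+r\alpha_j$.

The automorphism $T$ multiplies $x_k^+(z)$ by $z^{\lambda_k}$. On the other hand, $T\ot T$
multiplies the first summand of $\Delta_ux_k^+(z)$ by $z^{\lambda_k}$, and the second by
$q^{-\lambda_kc_1}(z')^{\lambda_k}=u^{-\lambda_k}z^{\lambda_k}$. Consequently the
$(p,r)$-component of $\Delta_u(Ts_m)$ is $u^{p\lambda_i+r\lambda_j}(T\ot T)C_{p,r}$, and
Proposition \ref{prop:key} yields
\[
 C_{p,r}=u^{p-3r}\,(T\ot T)\,C_{p,r}.
\]
As $T\ot T$ is bijective, it does not change the lowest power of $u$ in a nonzero Laurent
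series. Therefore $C_{p,r}=0$ unless $p=3r$.

Only $C_{0,0}$ and $C_{3,1}$ remain. Since the $\Phi^-$ commute with one another, these are,
up to the factor $-6$, coefficients of
\[
 J_{ij}^+\ot1\qquad\text{and}\qquad
 \Phi_i^-(z_1)\Phi_i^-(z_2)\Phi_i^-(z_3)\Phi_j^-(w)\ot J_{ij}^+(z_1',z_2',z_3',w').
\]
Both series vanish over $\U$. So the kernel of $\bar\U\to(\U\ot\U)((u))$ contains every
$s_m$, and by Lemma \ref{lem:polar} it contains the coefficients of $J_{ij}^+$. Thus
$\Delta_u$ is defined on $\U$.

Uniqueness is clear. The map $\epsilon$ respects the relations, and the three identities
follow by substitution on the generators. For instance, with $z''=zq^{c_1+c_2}(uv)^{-1}$,
both sides of the first identity send $x_k^+(z)$ to
\[
 x_k^+(z)\ot1\ot1+\Phi_k^-(z)\ot x_k^+(z')\ot1+\Phi_k^-(z)\ot\Phi_k^-(z')\ot x_k^+(z'').
\]
On every generator the common value lies in $\U^{\ot3}[[u,v]][u^{-1},v^{-1}]$.
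\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
We use Takeuchi's argument \cite{Ta}, again over $R_N$. The degree-preserving linear maps
$\U\to\U^\circ$ form an algebra with unit $\epsilon$ under the convolution
$f*g=\mu(f\ot g)\Delta_1$. It is associative by Theorem \ref{thm:cop}. The triple sums
involved converge in any order, because the exponents of $u$ and $v$ are bounded below and
the terms tend to zero as either exponent grows. Let $\iota:\U\to\U^\circ$ be the natural
map.

The subalgebra $\CH$ is an ordinary Hopf algebra, with antipode $S_0(c)=-c$,
$S_0(h_{k,n})=-h_{k,n}$. Using Theorem \ref{thm:tri}, set
$f(\xi^-h\xi^+)=\epsilon(\xi^-)\epsilon(\xi^+)S_0(h)$. Then $\nu=\epsilon-f*\iota$ vanishes
on $\CH$. If a word contains $r$ letters $x^\pm$, then every term of its iterated coproduct
with $r+1$ factors has a factor in $\CH$, so $\nu^{*(r+1)}$ annihilates the word. Hence
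$f*\iota$ has the inverse $\sum_{r\ge0}\nu^{*r}$. In the same way $\iota*f$ is invertible.
So $\iota$ has a convolution inverse $S$, which extends $S_0$.

In the analogous convolution algebra of maps $\U\ot\U\to\U^\circ$, the map $S\mu$ is a left
inverse of $\iota\mu$, and $\xi\ot\eta\mapsto S(\eta)S(\xi)$ is a right inverse. The two
therefore agree, and $S$ is an anti-homomorphism. Evaluating $S*\iota=\epsilon$ on
$x_k^+(z)$ and $\iota*S=\epsilon$ on $x_k^-(z)$ gives the stated formulas.
\end{proof}

\begin{rem}
Theorem \ref{thm:anti} is our form of \cite[Theorem 4.2]{CJKT1}. That statement uses a
completion along two-sided ideals containing the $h_{k,n}$ with $|n|$ large. By
\eqref{eq:hx}, such an ideal of $\U$ contains every $x^\pm_{l,m}$, and for this reason we
have used the degreewise completion instead. We do not claim that $S$ extends to all of
$\U^\circ$. The inverse on $\phi_k^+$ in the formula for $S(x_k^-(z))$ is missing in
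\cite{CJKT1}; compare \cite{DI}.
\end{rem}

\section{Vertex representation}

In this section we check that Jing's Fock space is a $\U$-module. As in \cite{Na}, the Serre
relation comes from integrability.

Equip $Q$ with the form $\langle\alpha_k,\alpha_l\rangle=a_{kl}$, and let $e_\beta$
$(\beta\in Q)$ be the standard basis of $\C[Q]$. No cocycle is needed, since the form takes
even values. Let $V$ be the $\hbar$-adic completion of
\[
 V^0=\C[[\hbar]]\,[\,h_{k,-n}\mid k=0,1,\ n>0\,]\ot\C[Q].
\]
Let $c$ act as $1$, and $h_{k,0}$ as $\langle\alpha_k,\beta\rangle$ on the component of
$e_\beta$. For $n>0$, let $h_{k,-n}$ act by multiplication, and $h_{k,n}$ by the derivation
that \eqref{eq:hh} prescribes. Put
\[
 x_k^\pm(z)=\exp\Big(\pm\sum_{n>0}\frac{q^{\mp n/2}}{[n]_q}h_{k,-n}z^n\Big)
 \exp\Big(\mp\sum_{n>0}\frac{q^{\mp n/2}}{[n]_q}h_{k,n}z^{-n}\Big)
 e_{\pm\alpha_k}z^{1\pm h_{k,0}}.
\]

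\begin{thm}[{\cite[Theorem 5.1]{CJKT1}}]
These operators make $V$ a $\U$-module.
\end{thm}

\begin{proof}
Relations (Q1)--(Q7) are the usual consequences of the operator products
\begin{align*}
 x_k^\pm(z)x_l^\pm(w)&=\big((z-w)(z-q^{\mp2}w)\big)^{a_{kl}/2}\,{:}x_k^\pm(z)x_l^\pm(w){:}\,,\\
 x_k^\pm(z)x_l^\mp(w)&=\big((z-qw)(z-q^{-1}w)\big)^{-a_{kl}/2}\,{:}x_k^\pm(z)x_l^\mp(w){:}\,,
\end{align*}
expanded in $w/z$; they are verified in \cite[Theorem 3.1]{J}. As observed in \cite{CJKT1},
the first formula gives
\[
 y_{ij}^\pm(z,w)=z^{-1}\delta(w/z)\,{:}x_i^\pm(w)x_j^\pm(w){:}\,.
\]
The right side involves only the $h_{0,n}+h_{1,n}$ and $e_{\pm(\alpha_0+\alpha_1)}$, which
commute with all our operators. So (Q8) holds, and $V$ is a $\bar\U$-module.

Grade $V^0$ by giving $h_{k,-n}$ degree $n$ and $e_\beta$ degree
$\langle\beta,\beta\rangle/2$. The operators $E=x^+_{i,0}$ and $F=x^-_{i,0}$ preserve this
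grading. Since $\langle\beta+r\alpha_i,\beta+r\alpha_i\rangle\to\infty$ as $|r|\to\infty$,
they are locally nilpotent. Thus $V^0\ot_{\C[[\hbar]]}\C((\hbar))$ is a sum of
finite-dimensional simple $U_q(\mathfrak{sl}_2)$-modules. By Lemma \ref{lem:serre}, $s_m$
commutes with $F$. If $\xi$ is a highest weight vector of weight $n$, then
$F^{n+1}s_m\xi=s_mF^{n+1}\xi=0$. But $s_m\xi$ has weight $n+4$, and $F^{n+1}$ is injective in
that weight. So $s_m$ annihilates $\xi$ and every $F^r\xi$, and hence all of $V$. Exchanging
$E$ and $F$, the same holds for $\omega(s_m)$. Lemma \ref{lem:polar} and its image under
$\omega$ now give (Q9).
\end{proof}

\end{document}
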